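\documentclass[12pt,fleqn]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{THEO}{Theorem}[section]
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{DEFI}[THEO]{Definition}
\newtheorem{CLAI}[THEO]{Claim}
\newtheorem{PROB}[THEO]{Problem}
\theoremstyle{definition}
\newtheorem{EXAM}[THEO]{Example}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
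\DeclareMathOperator{\Clop}{Clop}

\title[Suslin's problem for WRN compacta]{Suslin's problem and measures on weakly Radon--Nikod\'ym compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54A25, 54D30, 28C15; Secondary 03E50, 06E15, 46B26}
\keywords{Weakly Radon--Nikod\'ym compact, independent sequence, chain condition, $\pi$-base, Suslin's hypothesis, countably determined measure}

\begin{document}

\begin{abstract}
Weakly Radon--Nikod\'ym (WRN) compacta are the weak$^*$-compact subsets of duals of Banach spaces without a copy of $\ell_1$. We prove that the $\pi$-weight of every continuous image of a WRN compactum equals the supremum of the cellularities of its finite powers. In particular, the support of every Radon measure on such a space has a countable $\pi$-base, which answers a question of J.~Rodr\'{\i}guez. We also show that these measures are countably determined.

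It follows that under $\MA$ every ccc WRN compactum is separable. Under the continuum hypothesis we construct, for every $n$, a nonseparable WRN compactum whose $n$-th power is ccc. Thus Suslin's hypothesis for WRN compacta is independent of ZFC and is strictly stronger than the classical one.
\end{abstract}
\maketitle

\section{Introduction}

A compact space is called weakly Radon--Nikod\'ym (WRN) when it is homeomorphic to a weak$^*$-compact subset of $X^*$ for some Banach space $X$ with no isomorphic copy of $\ell_1$. E.~Glasner and M.~Megrelishvili \cite{GM12} isolated this class in their work on tame dynamical systems. It contains the Eberlein compacta, the Radon--Nikod\'ym compacta and the compact lines \cite{GM14}. Its basic theory was developed in \cite{MC} and in the paper of A.~Avil\'es, G.~Mart\'{\i}nez-Cervantes and G.~Plebanek \cite{AMP}, where zero-dimensional WRN compacta are described through infinite independent sequences of clopen sets.

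In each of the three subclasses, a chain condition forces separability. H.~Rosenthal \cite{Ro70} proved that ccc Eberlein compacta are metrizable, and ccc Radon--Nikod\'ym compacta are separable by results of I.~Namioka \cite{Nam87}. For lines, whether ccc suffices is Suslin's problem, but \DJ.~Kurepa \cite{Kur} proved in ZFC that a line with a ccc square is separable. On the other hand, it is not enough to know that a compactum has no uncountable independent family, that is, does not map onto $[0,1]^{\w_1}$. S.~Todor\v{c}evi\'c \cite{To00} found in ZFC a nonseparable ccc compactum with this property. Under CH, and also under Martin's axiom, there are such spaces which even support a measure, see \cite{BP16}.

J.~Rodr\'{\i}guez asked whether every Radon measure on a WRN compactum has a separable support \cite[Problem 8.4]{AMP}. He proved this for convex WRN compacta and showed that in general the measure has countable Maharam type \cite[Appendix B]{AMP}.

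\bigskip

In this paper we extend Kurepa's theorem to the whole class of WRN compacta and their continuous images. Our main result, Theorem \ref{cc:2}, says that in ZFC every such space $K$ satisfies
\[ \pi(K)=d(K)=\sup_{n} c(K^n), \]
where $\pi$, $d$ and $c$ denote the $\pi$-weight, the density and the cellularity. So the classical chain conditions lying between separability and `all finite powers are ccc' coincide in this class, and each of them yields a countable $\pi$-base (Corollary \ref{co:1}). The answer to Rodr\'{\i}guez's question is therefore positive. Section \ref{co} also contains an application to subspaces of $C(K)$ spaces which do not contain $\ell_1$.

The theorem implies that under $\MA$ every ccc WRN compactum is separable. In section \ref{ex} we show that here the class differs from that of lines. Assuming CH, we build for every $n$ a WRN compactum $K$ such that $K^n$ is ccc and $K^{n+1}$ is not, see Theorem \ref{ex:5}. Hence no single power can replace the supremum above, and the absence of Suslin lines does not make ccc WRN compacta separable.

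In section \ref{me} we return to measures and prove that on continuous images of WRN compacta all of them are countably determined (Theorem \ref{me:2}). Problem 8.3 of \cite{AMP} asks whether, on certain special WRN algebras, nonatomic measures are even \emph{strongly} countably determined. This is false (Example \ref{me:4}), but it becomes true after a set of arbitrarily small measure is removed. The other two problems of \cite{AMP}, on convergent sequences and on subalgebras of strongly WRN algebras, are not treated here.

Several ideas are borrowed. The proof of the main theorem starts from the standard choice of open sets in a space of large $\pi$-weight, cf.\ \cite{To90}, and its key step is a many-dimensional form of Kurepa's argument. A chain condition is used to build an infinite independent family step by step also in \cite[Section 3]{MP12}. The example combines Galvin's CH construction \cite{Ga80} with the idea, going back to Shelah \cite{Sh84}, of a Suslin tree that depends on a Cohen real. Lemma \ref{me:1} is a topological version of a bracketing theorem of van Handel \cite{vH13}, which extends work of Adams and Nobel \cite{AN12}. Related facts about sets of continuous functions are due to Bourgain and Talagrand, see \cite{RS85} and \cite[Chapter 14]{Ta84}. That circle of ideas gives a second answer to Rodr\'{\i}guez's question, but it depends on having a measure and does not give the main theorem.

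\section{Preliminaries}\label{pr}

All topological spaces are Hausdorff and all Banach spaces are real. A \emph{$\pi$-base} of $K$ is a family of nonempty open sets such that every nonempty open set contains one of them. The cardinal functions $\pi(K)$, $d(K)$ and $c(K)$ are understood to be at least $\w$. A space is \emph{$\kappa$-cc} if it has no family of $\kappa$ pairwise disjoint nonempty open sets; thus ccc means $\w_1$-cc. We always have
\begin{equation}\label{eq:1}
\sup_n c(K^n)\le d(K)\le \pi(K).
\end{equation}

A \emph{measure} on a compact space is a regular Borel probability measure. The space \emph{supports} $\mu$ if $\mu$ is positive on all nonempty open sets.

A set $W$ in a Banach space is \emph{weakly precompact} if every sequence in $W$ has a weakly Cauchy subsequence. By Rosenthal's theorem \cite{Ro74}, the unit ball of $X$ is weakly precompact if and only if $X$ does not contain $\ell_1$.

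Following \cite{AMP}, we write $\cI(d)$ for the class of Boolean algebras generated by a family in which no $d+1$ elements are independent. The Stone space of such an algebra is WRN \cite[Proposition 3.2]{AMP}. Results of \cite{AMP} are numbered as in its first arXiv version.

By a \emph{pair} in a compact space $K$ we mean a pair $(A,B)$ of open subsets of $K$ with disjoint closures. A sequence of pairs $(A_k,B_k)_{k}$ is \emph{independent} if
\[\bigcap_{k\in I}A_k\cap\bigcap_{k\in J}B_k\neq\emptyset\]
for all disjoint finite sets $I,J$ of indices.

\begin{DEFI}\label{pr:1}
A compact space $K$ has \emph{property (T)} if the family of all pairs in $K$ can be written as $\bigcup_{m<\w}\cE_m$, where no $\cE_m$ contains an infinite independent sequence.
\end{DEFI}

This is the counterpart, for general compacta, of condition (ii) in \cite[Proposition 3.2]{AMP}; see also \cite{MC}. It is the only feature of WRN compacta that we use.

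\begin{LEMM}\label{pr:2}
If some weakly precompact set $W\sub C(K)$ separates the points of $K$, then $K$ has property (T). In particular, every WRN compactum has property (T).
\end{LEMM}

\begin{proof}
For $m\ge 1$ put
\[W_m=\Big\{\sum_{j=1}^m a_j\prod_{l=1}^m w_{jl}:\ |a_j|\le m,\ w_{jl}\in W\cup\{1\}\Big\}.\]
Every sequence in $W$ has a pointwise convergent subsequence, so the same is true of every sequence in $W_m$. Let $\cE_m$ consist of the pairs $(A,B)$ for which some $f\in W_m$ satisfies $f<0$ on $\ol{A}$ and $f>1$ on $\ol{B}$. The set $\bigcup_m W_m$ is dense in $C(K)$ by the Stone--Weierstrass theorem, so every pair belongs to some $\cE_m$.

Suppose that $(A_k,B_k)_{k<\w}$ is an independent sequence in $\cE_m$, with witnesses $f_k\in W_m$. Passing to a subsequence, we can assume that $(f_k)_k$ converges pointwise. By compactness there is a point lying in $\ol{A_k}$ for all even $k$ and in $\ol{B_k}$ for all odd $k$. The sequence diverges at this point, a contradiction.

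If $K\sub X^*$ is weak$^*$-compact and $X$ does not contain $\ell_1$, take for $W$ the restrictions to $K$ of the elements of the unit ball of $X$.
\end{proof}

\begin{LEMM}\label{pr:3}
Property (T) passes to closed subspaces and to continuous images.
\end{LEMM}

\begin{proof}
If $L\sub K$ is closed, assign to each pair $(A,B)$ in $L$ a pair $(A',B')$ in $K$ with $A\sub A'$ and $B\sub B'$. If $h:K\to L$ is a continuous surjection, assign to $(A,B)$ the pair $(h^{-1}[A],h^{-1}[B])$. Both assignments send independent sequences to independent sequences, so the decomposition given for $K$ induces one for $L$.
\end{proof}

\section{Chain conditions and $\pi$-bases}\label{cc}

We state the main step for a regular cardinal $\kappa$. The case $\kappa=\w_1$ is enough for the applications to separability.

\begin{THEO}\label{cc:1}
Let $K$ be a compact space with property (T) and let $\kappa$ be an uncountable regular cardinal. If $K^n$ is $\kappa$-cc for every $n$, then $K$ has a $\pi$-base of size less than $\kappa$.
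\end{THEO}

\begin{proof}
Suppose that $K$ has no such $\pi$-base. We first choose pairs $(A_\alpha,B_\alpha)$, $\alpha<\kappa$, by recursion. At stage $\alpha$ let $\cL_\alpha$ consist of $K$ and all nonempty finite intersections of the sets $A_\beta$, $B_\beta$ with $\beta<\alpha$. Since $|\cL_\alpha|<\kappa$, some nonempty open set $O$ contains no member of $\cL_\alpha$. Take open sets $A_\alpha\neq\emptyset$ and $V$ with
\[\ol{A_\alpha}\sub V\sub\ol{V}\sub O,\]
and put $B_\alpha=K\sm\ol{V}$. Then $(A_\alpha,B_\alpha)$ is a pair and
\begin{equation}\label{eq:2}
B_\alpha\cap C\neq\emptyset\quad\mbox{for every } C\in\cL_\alpha.
\end{equation}

By property (T) there is a set $\Gamma_0\sub\kappa$ of size $\kappa$ such that the family $\{(A_\alpha,B_\alpha):\alpha\in\Gamma_0\}$ contains no infinite independent sequence. Call a finite sequence $(C_1,\dots,C_p)$ of members of $\bigcup_{\alpha<\kappa}\cL_\alpha$ \emph{good} if the set
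\[\{\beta\in\Gamma_0: A_\beta\cap C_i\neq\emptyset \mbox{ for all } i\le p\}\]
has size $\kappa$.
\medskip

\noindent{\sc Claim.} If $(C_1,\dots,C_p)$ is good, then there is $\alpha\in\Gamma_0$ such that the sequence
\[(C_1\cap A_\alpha,\ C_1\cap B_\alpha,\ \dots,\ C_p\cap A_\alpha,\ C_p\cap B_\alpha)\]
is good.
\medskip

Let $\Gamma$ be the set of those $\alpha\in\Gamma_0$ for which $C_1,\dots,C_p\in\cL_\alpha$ and $A_\alpha$ meets every $C_i$. Then $|\Gamma|=\kappa$. For $\alpha\in\Gamma$ put
\[D(\alpha)=\{\beta\in\Gamma_0: A_\beta \mbox{ meets } C_i\cap A_\alpha \mbox{ and } C_i\cap B_\alpha \mbox{ for all } i\le p\}.\]
If the Claim fails, every $D(\alpha)$ is bounded in $\kappa$. As $\kappa$ is regular, we can shrink $\Gamma$, keeping its size, so that
\begin{equation}\label{eq:3}
\beta\notin D(\alpha)\quad\mbox{whenever } \alpha,\beta\in\Gamma \mbox{ and } \alpha<\beta.
\end{equation}

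The sets $\prod_{i\le p}(C_i\cap A_\alpha)$, $\alpha\in\Gamma$, are nonempty and open in $K^p$, and $K^p$ is $\kappa$-cc. So every final segment of $\Gamma$ contains two indices whose sets intersect. We can therefore choose $\alpha_\xi,\beta_\xi\in\Gamma$, $\xi<\kappa$, so that $\alpha_\xi<\beta_\xi<\alpha_\eta$ for $\xi<\eta$, and
\[C_i\cap A_{\alpha_\xi}\cap A_{\beta_\xi}\neq\emptyset\quad\mbox{for all } i\le p.\]
Each set $C_i\cap A_{\alpha_\xi}$ belongs to $\cL_{\beta_\xi}$, so by \eqref{eq:2} it also meets $B_{\beta_\xi}$. Hence
\[O_\xi=\prod_{i\le p}\Big((C_i\cap A_{\alpha_\xi}\cap A_{\beta_\xi})\times(C_i\cap A_{\alpha_\xi}\cap B_{\beta_\xi})\Big)\]
is a nonempty open subset of $K^{2p}$.

Since $K^{2p}$ is $\kappa$-cc, there are $\xi<\eta$ with $O_\xi\cap O_\eta\neq\emptyset$. Every factor of $O_\eta$ is contained in $A_{\alpha_\eta}$. Thus $A_{\alpha_\eta}$ meets every factor of $O_\xi$, and in particular it meets $C_i\cap A_{\beta_\xi}$ and $C_i\cap B_{\beta_\xi}$ for all $i\le p$. This says that $\alpha_\eta\in D(\beta_\xi)$, contrary to \eqref{eq:3}. The Claim is proved.
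\medskip

The one-term sequence $(K)$ is good. Applying the Claim repeatedly, we get $\gamma_0,\gamma_1,\ldots\in\Gamma_0$ such that, for every $k\ge 1$, the $2^k$ sets
\[\bigcap_{j\in I}A_{\gamma_j}\cap\bigcap_{j\in k\sm I}B_{\gamma_j},\qquad I\sub k=\{0,\dots,k-1\},\]
form a good sequence. In particular they are nonempty. So the sequence $(A_{\gamma_j},B_{\gamma_j})_{j<\w}$ is independent, which contradicts the choice of $\Gamma_0$.
\end{proof}

\begin{THEO}\label{cc:2}
If $K$ is a continuous image of a WRN compactum, or more generally if $K$ has property (T), then
\[\pi(K)=d(K)=\sup_n c(K^n).\]
\end{THEO}

\begin{proof}
By Lemmas \ref{pr:2} and \ref{pr:3}, $K$ has property (T). Let $\lambda=\sup_n c(K^n)$. Theorem \ref{cc:1} with $\kappa=\lambda^+$ gives $\pi(K)\le\lambda$, and \eqref{eq:1} gives the remaining inequalities.
\end{proof}

\section{Some consequences}\label{co}

A space has \emph{Knaster's property} if every uncountable family of nonempty open sets has an uncountable subfamily in which any two sets meet.

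\begin{CORO}\label{co:1}
For a continuous image $K$ of a WRN compactum the following are equivalent:
\begin{enumerate}[(i)]
\item $K$ has a countable $\pi$-base;
\item $K$ is separable;
\item $K$ supports a measure;
\item $K$ has Knaster's property;
\item $K^n$ is ccc for every $n$.
\end{enumerate}
\end{CORO}

\begin{proof}
Each condition implies the next one in every compact space; these implications are classical, see \cite{To00}. Theorem \ref{cc:2} shows that (v) implies (i).
\end{proof}

In Boolean terms, a WRN algebra whose finite free powers are ccc has a countable dense subalgebra. Even the implication (ii)$\to$(i) fails for compacta which are only assumed not to map onto $[0,1]^{\w_1}$; see the discussion of Bell's example in \cite[Section 3]{BP16}.

We can now answer Rodr\'{\i}guez's question.

\begin{CORO}\label{co:2}
Let $K$ be a continuous image of a WRN compactum. The support of every measure on $K$ has a countable $\pi$-base, and is therefore separable.
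\end{CORO}

\begin{proof}
The support has property (T) by Lemma \ref{pr:3}, and its finite powers are ccc. Apply Theorem \ref{cc:2}.
\end{proof}

Under $\MA$ a product of ccc spaces is ccc \cite[Chapter II]{Ku80}, so we also get a positive solution of Suslin's problem in our class.

\begin{CORO}\label{co:3}
Assume $\MA$, or just that the product of any two ccc spaces is ccc. Then every ccc continuous image of a WRN compactum has a countable $\pi$-base.
\end{CORO}

The next consequence involves no chain condition. A family of sets is \emph{$\sigma$-disjoint} if it is a countable union of pairwise disjoint families.

\begin{CORO}\label{co:4}
If $K$ is a continuous image of a WRN compactum, then $K^\w$ has a $\sigma$-disjoint $\pi$-base.
\end{CORO}

\begin{proof}
Let $\kappa=\pi(K)$; we may assume that $\kappa>\w$. There are pairwise disjoint nonempty open sets $O_\xi\sub K^\w$, $\xi<\kappa$. For regular $\kappa$ this follows from Theorem \ref{cc:1}. For singular $\kappa$ we have $c(K^\w)=\kappa$ by Theorem \ref{cc:2}, and a singular cellularity is always attained, by the Erd\H{o}s--Tarski theorem (see \cite{Ju80}).

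Let $\{P^n_\xi:\xi<\kappa\}$ be a $\pi$-base of $K^n$, and identify $K^\w$ with $K^n\times K^\w$. The sets $P^n_\xi\times O_\xi$ are pairwise disjoint for each fixed $n$, and together they form a $\pi$-base.
\end{proof}

Rosenthal \cite{Ro70} proved that if $L$ is a ccc compactum, then every weakly compact subset of $C(L)$ is separable. Weakly precompact sets need not be separable, but they obey the following restriction. A Banach space is \emph{weakly precompactly generated} if it is the closed linear span of a weakly precompact set; every space not containing $\ell_1$ is of this kind.

\begin{CORO}\label{co:5}
Let $L$ be a compact space and let $\kappa=\sup_n c(L^n)$. Every weakly precompactly generated subspace $X$ of $C(L)$ embeds isometrically into $\ell_\infty(\kappa)$.

In particular, under $\MA$, if $L$ is ccc then every subspace of $C(L)$ not containing $\ell_1$ embeds isometrically into $\ell_\infty$.
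\end{CORO}

\begin{proof}
Let $W$ be a weakly precompact set spanning $X$, and let $K$ be the image of $L$ under the map $h:y\mapsto(w(y))_{w\in W}$. Composition with $h$ identifies $C(K)$ with a closed subspace of $C(L)$. This subspace contains $W$, and hence $X$. The set $W$ separates the points of $K$, so $K$ has property (T) by Lemma \ref{pr:2}. Since $K^n$ is a continuous image of $L^n$, Theorem \ref{cc:2} gives $d(K)\le\kappa$. Restriction to a dense set of size at most $\kappa$ is the required isometry.
\end{proof}

\section{Example of a nonseparable WRN compactum with a ccc $n$-th power}\label{ex}

Throughout this section we assume CH and fix $n\ge 1$. Let $T=\w^{<\w}$ and let $T^+$ be the set of nonempty sequences in $T$. The last term of $u\in T^+$ is called its \emph{label}. The construction is driven by the following system of finite sets.

\begin{LEMM}[CH]\label{ex:1}
There are finite sets $P(\beta,u)\sub\beta$, for $\beta<\w_1$ and $u\in T^+$, with the following properties.
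\begin{enumerate}[(a)]
\item If $\alpha<\beta$, then $\alpha\in P(\beta,u)$ for at most $n$ sequences $u$.
\item $P(\beta,u)=\emptyset$ if the label of $u$ is at most $n$.
\item Let $t_1,\dots,t_n\in T$, and let $E\sub\w$ and $R\sub\w_1$ be finite. Let $H_\xi\sub\w_1$, $\xi<\w_1$, be nonempty finite sets with $\max H_\xi<\min H_\eta$ for $\xi<\eta$, and let $F^1_\xi,\dots,F^n_\xi\sub H_\xi$. Then there are $\xi<\eta$ and $x_1,\dots,x_n\in\w\sm E$ such that for every $i\le n$
\[P(\beta,t_i\cat x_i)=\begin{cases}\emptyset & \mbox{if } \beta\in R\cup H_\xi,\\ F^i_\xi & \mbox{if } \beta\in H_\eta.\end{cases}\]
\end{enumerate}
\end{LEMM}

\begin{proof}
An \emph{item} is a tuple $q=(H;F^1,\dots,F^n;u_1,\dots,u_n)$, where $H\sub\w_1$ is finite and nonempty, $F^i\sub H$, and the $u_i\in T^+$ have distinct labels. We call $H$ the domain of $q$. A \emph{task} is a countably infinite set of items with pairwise disjoint domains and pairwise disjoint sets of labels. Using CH, list all tasks as $X_\gamma$, $\gamma<\w_1$.

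We define the sets $P(\beta,u)$ by recursion on $\beta$. Say that $\beta$ \emph{accepts} the item $q$ if $H\sub\beta$ and $P(\beta,u_i)=F^i$ for all $i\le n$. For a task $X$ and a finite set $S\sub\w_1$, let $X[S]$ be the set of items of $X$ accepted by all members of $S$.

At stage $\beta$ consider all \emph{infinite} sets of the form $X_\gamma[S]$, where $\gamma<\beta$, the set $S\sub\beta$ is finite, and all items of $X_\gamma$ have their domains inside $\beta$. If there are none, let every $P(\beta,u)$ be empty. Otherwise list them as $Y_0,Y_1,\dots$, repeating each one infinitely often. Each $Y_k$ is a task, so we can successively pick $q_k\in Y_k$ such that
\begin{itemize}
\item the domain of $q_k$ is disjoint from the domains of $q_0,\dots,q_{k-1}$;
\item the labels of $q_k$ exceed $n+2^k$ and all labels of $q_0,\dots,q_{k-1}$.
\end{itemize}
For every chosen item $(H;F^1,\dots,F^n;u_1,\dots,u_n)$ put $P(\beta,u_i)=F^i$ for $i\le n$. Put $P(\beta,u)=\emptyset$ for all other $u$.

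This definition is unambiguous, and (a) and (b) hold. It has two further features. First, the set $\Lambda(\beta)$ of labels of those $u$ with $P(\beta,u)\neq\emptyset$ has asymptotic density zero. Second, $X_\gamma[S\cup\{\beta\}]$ is infinite for every set $X_\gamma[S]$ considered at stage $\beta$.

To check (c), choose numbers $x^k_i$, for $k<\w$ and $i\le n$, all distinct, with
\[x^k_i\notin E\cup\bigcup_{\beta\in R\cup H_k}\Lambda(\beta).\]
This is possible because each excluded set has density zero. The items
\[(H_k;F^1_k,\dots,F^n_k;t_1\cat x^k_1,\dots,t_n\cat x^k_n),\qquad k<\w,\]
form a task $X_\gamma$. Take $\eta\ge\w$ with $\min H_\eta>\gamma$. Going through the elements of $H_\eta$ in increasing order and using the second feature, we see that $X_\gamma[H_\eta]$ is infinite. If it contains the $k$-th item, then $\xi=k$ and $x_i=x^k_i$ are as required.
\end{proof}

Let $Z$ be the set of all finite and infinite sequences of natural numbers. Identifying $z$ with $\{u\in T^+:u\sub z\}$ makes $Z$ a closed subset of $2^{T^+}$. The \emph{cones} $[u]=\{z\in Z:u\sub z\}$, $u\in T^+$, are clopen, and any two of them are nested or disjoint. For each $t\in T$, the points $t\cat x$ converge to $t$ as $x\to\infty$. For $\alpha<\beta<\w_1$ put
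\[U_{\alpha\beta}=\bigcup\{[u]:\alpha\in P(\beta,u)\}.\]
By (a), this is a union of at most $n$ cones.

We regard $2^{\w_1}$ as the set of subsets of $\w_1$. Let $K_0$ consist of all $(z,B)\in Z\times 2^{\w_1}$ such that
\begin{equation}\label{eq:4}
B\cap\beta=\bigcup\{P(\beta,u):u\in T^+,\ u\sub z\}\quad\mbox{for every }\beta\in B.
\end{equation}
Equivalently, whenever $\alpha<\beta$ and $\beta\in B$, we have $\alpha\in B$ if and only if $z\in U_{\alpha\beta}$. Hence $K_0$ is closed. Let $D$ be the set of those $(t,G)\in K_0$ for which both $t$ and $G$ are finite, and let
\[K=\ol{D}.\]
The algebra $\Clop(K)$ is generated by the sets
\[c_u=\{(z,B)\in K:u\sub z\},\qquad g_\beta=\{(z,B)\in K:\beta\in B\},\]
where $u\in T^+$ and $\beta<\w_1$.

\begin{CLAI}\label{ex:2}
If $r+1$ of these generators are independent, then $2^r\le nr+1$.
\end{CLAI}

\begin{proof}
No two sets $c_u$ are independent, so we may assume that some $g_\beta$ occurs among the given generators. Take the largest such $\beta$. On $g_\beta$, each of the other $r$ generators is described by a condition of the form `$z\in[u]$' or `$z\in U_{\alpha\beta}$'. These conditions involve at most $nr$ cones. The cones cut $Z$ into at most $nr+1$ pieces, since the piece containing $z$ is determined by the smallest of the cones containing $z$, if there is one. By independence, the $r$ generators cut $g_\beta$ into $2^r$ nonempty pieces.
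\end{proof}

\begin{CLAI}\label{ex:3}
The space $K^{n+1}$ is not ccc.
\end{CLAI}

\begin{proof}
For $\beta<\w_1$ let $O_\beta=\prod_{j=0}^{n}(g_\beta\cap c_{\la j\ra})$. By (b), $(\la j\ra,\{\beta\})\in D$ for every $j\le n$, so $O_\beta$ is a nonempty open set. If $\alpha<\beta$ and $O_\alpha\cap O_\beta\neq\emptyset$, then $U_{\alpha\beta}$ meets each of the $n+1$ cones $[\la 0\ra],\dots,[\la n\ra]$. This is impossible, because $U_{\alpha\beta}$ is a union of at most $n$ cones and each cone meets at most one of the $[\la j\ra]$.
\end{proof}

\begin{CLAI}\label{ex:4}
The space $K^n$ is ccc.
\end{CLAI}

\begin{proof}
Let $V^1_\xi\times\dots\times V^n_\xi$, $\xi<\w_1$, be nonempty open boxes. Pick points $(t^i_\xi,G^i_\xi)\in V^i_\xi\cap D$. There are finite sets $E_\xi\sub\w$ and $J_\xi\sub\w_1$, with $\{\xi\}\cup\bigcup_i G^i_\xi\sub J_\xi$, such that for every $i\le n$
\begin{equation}\label{eq:5}
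V^i_\xi\supseteq\{(t^i_\xi\cat x,B)\in K:\ x\notin E_\xi,\ B\cap J_\xi=G^i_\xi\}.
\end{equation}
Using the $\Delta$-system lemma, we pass to an uncountable subfamily and reindex it so that
\begin{itemize}
\item $J_\xi=R\cup H_\xi$, where the $H_\xi$ are nonempty, lie above $R$, and satisfy $\max H_\xi<\min H_\eta$ for $\xi<\eta$;
\item $E_\xi=E$, $t^i_\xi=t_i$ and $G^i_\xi\cap R=G^i$ do not depend on $\xi$.
\end{itemize}
Put $F^i_\xi=G^i_\xi\cap H_\xi$ and take $\xi<\eta$ and $x_1,\dots,x_n$ as in Lemma \ref{ex:1}(c). Fix $i\le n$ and let
\[u_i=t_i\cat x_i,\qquad B^i=G^i\cup F^i_\xi\cup F^i_\eta.\]

We check \eqref{eq:4} for the point $(u_i,B^i)$, using the fact that it holds for $(t_i,G^i_\xi)$ and $(t_i,G^i_\eta)$. If $\beta\in G^i\cup F^i_\xi$, then $P(\beta,u_i)=\emptyset$, and
\[B^i\cap\beta=G^i_\xi\cap\beta=\bigcup_{\emptyset\neq u\sub t_i}P(\beta,u)=\bigcup_{\emptyset\neq u\sub u_i}P(\beta,u).\]
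If $\beta\in F^i_\eta$, then $P(\beta,u_i)=F^i_\xi$, and
\[B^i\cap\beta=(G^i_\eta\cap\beta)\cup F^i_\xi=\bigcup_{\emptyset\neq u\sub t_i}P(\beta,u)\ \cup\ P(\beta,u_i).\]
So $(u_i,B^i)\in D$. Since $B^i\cap J_\xi=G^i_\xi$ and $B^i\cap J_\eta=G^i_\eta$, this point lies in $V^i_\xi\cap V^i_\eta$ by \eqref{eq:5}. This holds for every $i\le n$, so the $\xi$-th and the $\eta$-th box meet.
\end{proof}

The inequality in Claim \ref{ex:2} holds for only finitely many $r$, and for $n=1$ it forces $r\le 1$. Together with \eqref{eq:1}, the three claims give the following.

\begin{THEO}[CH]\label{ex:5}
For every $n\ge 1$ there is a zero-dimensional WRN compactum $K$ such that $K^n$ is ccc and $K^{n+1}$ is not; in particular, $K$ is not separable. The algebra $\Clop(K)$ belongs to $\cI(d)$ for some $d$, and for $n=1$ it belongs to $\cI(2)$.
\end{THEO}

Let (S) be the statement that every ccc WRN compactum is separable.

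\begin{CORO}\label{ex:6}
The statement (S) follows from $\MA$, and it implies both Suslin's hypothesis and the negation of CH. If ZFC is consistent, then (S) is independent of ZFC together with Suslin's hypothesis.
\end{CORO}

\begin{proof}
Apply Corollary \ref{co:3}, the fact that compact lines are WRN \cite{GM14}, and Theorem \ref{ex:5}. For the last assertion, recall that $\MA$ is relatively consistent with ZFC, and so is the conjunction of CH and Suslin's hypothesis, by a theorem of Jensen \cite{DJ74}.
\end{proof}

\begin{PROB}
Does (S) imply that the product of any two ccc spaces is ccc?
\end{PROB}

\section{Measures on WRN compacta}\label{me}

A measure $\mu$ on a compact space $K$ is \emph{countably determined} if there is a countable family $\cF$ of closed sets such that
\begin{equation}\label{eq:6}
\mu(U)=\sup\{\mu(F):F\in\cF,\ F\sub U\}\quad\mbox{for every open } U\sub K.
\end{equation}
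It is \emph{strongly countably determined} if $\cF$ can be chosen to consist of closed $G_\delta$ sets; see \cite{Po82} and \cite{Me96}. A countably determined measure has countable Maharam type and a separable support.

For a family $\cV$ of pairs in $K$ define the open sets
\[A(\cV)=\bigcup_{(A,B)\in\cV}A,\qquad B(\cV)=\bigcup_{(A,B)\in\cV}B,\qquad \partial\cV=A(\cV)\cap B(\cV).\]
The proof of the next lemma follows the argument in \cite[Section 2]{vH13}. Regularity of the measure replaces the separability assumption made there.

\begin{LEMM}\label{me:1}
Let $\cE$ be a family of pairs in $K$ which contains no infinite independent sequence. For every measure $\mu$ on $K$ and every $\eps>0$, the family $\cE$ is a finite union of subfamilies $\cV$ with $\mu(\partial\cV)<\eps$.
\end{LEMM}

\begin{proof}
Otherwise, the subfamilies $\cV$ with $\mu(\partial\cV)<\eps$ generate a proper ideal on $\cE$. So there is an ultrafilter $\cU$ on $\cE$ with
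\[\delta:=\inf\{\mu(\partial\cV):\cV\in\cU\}\ge\eps.\]
Take a decreasing sequence $\cV_k\in\cU$ with $\mu(\partial\cV_k)\to\delta$, and put $N=\bigcap_k\partial\cV_k$. Then $\mu(N)=\delta$. For any $\cV\in\cU$ we have $\partial(\cV\cap\cV_k)\sub\partial\cV\cap\partial\cV_k$, so $\mu(\partial\cV_k\sm\partial\cV)\le\mu(\partial\cV_k)-\delta$. Hence
\begin{equation}\label{eq:7}
\mu(N\sm\partial\cV)=0\quad\mbox{for every }\cV\in\cU.
\end{equation}

\noindent{\sc Claim.} If $C\sub N$ is a Borel set of positive measure, then the family of those $(A,B)\in\cE$ with $\mu(C\cap A)>0$ and $\mu(C\cap B)>0$ belongs to $\cU$.
\medskip

Let $\cV=\{(A,B)\in\cE:\mu(C\cap A)=0\}$. Every compact subset of $C\cap A(\cV)$ is covered by finitely many of the sets $A$ occurring in $\cV$, so it is null. By regularity, $\mu(C\cap A(\cV))=0$, and \eqref{eq:7} shows that $\cV\notin\cU$. The same argument applies to the second coordinate.
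\medskip

By the Claim, for any finitely many Borel sets $C_i\sub N$ of positive measure there is a single pair $(A,B)\in\cE$ such that all the sets $C_i\cap A$ and $C_i\cap B$ have positive measure. Starting from $N$ and iterating, we obtain an infinite independent sequence in $\cE$, a contradiction.
\end{proof}

\begin{THEO}\label{me:2}
If $K$ is a continuous image of a WRN compactum, or more generally if $K$ has property (T), then every measure on $K$ is countably determined.
\end{THEO}

\begin{proof}
Let $\mu$ be a measure on $K$ and let $\cE_m$, $m<\w$, be as in Definition \ref{pr:1}. For each $m$ and each $k\ge 1$, use Lemma \ref{me:1} to cover $\cE_m$ by finitely many families $\cV$ with $\mu(\partial\cV)<1/k$. Let $\cF$ be the countable family of all closed sets $K\sm B(\cV)$ obtained in this way.

Take an open set $U$ and $k\ge 1$. Choose a compact set $L\sub U$ with $\mu(U\sm L)<1/k$, and a pair $(A,B)$ with $L\sub A$ and $K\sm U\sub B$. This pair belongs to one of the chosen families $\cV$ with $\mu(\partial\cV)<1/k$. The set $F=K\sm B(\cV)\in\cF$ is contained in $U$, and $L\sm F\sub\partial\cV$. Hence $\mu(F)>\mu(U)-2/k$.
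\end{proof}

Recall that a sequence $(y_k)_k$ in $K$ is \emph{uniformly distributed} for $\mu$ if $\frac1N\sum_{k<N}f(y_k)\to\int f\,{\rm d}\mu$ for every $f\in C(K)$. The next corollary follows from Theorem \ref{me:2} and Lemma \ref{ap:1}.

\begin{CORO}\label{me:3}
Let $\mu$ be a measure on a continuous image $K$ of a WRN compactum.
\begin{enumerate}[(a)]
\item Almost every sequence in $K$, with respect to $\mu^\w$, is uniformly distributed for $\mu$.
\item For every $\eps>0$ there is a compact set $L\sub K$ with $\mu(L)>1-\eps$ on which the restriction of $\mu$ is strongly countably determined.
\end{enumerate}
\end{CORO}

It is proved in \cite[Proposition 8.2]{AMP} that every nonatomic finitely additive measure on an algebra $\fA\in\cI(1)$ is strongly countably determined. In Boolean terms this means that there is a countable subalgebra $\fC\sub\fA$ with $\mu(a)=\sup\{\mu(c):c\in\fC,\ c\sub a\}$ for all $a\in\fA$. Problem 8.3 of \cite{AMP} asks whether the same holds for every class $\cI(d)$. It does not, so one cannot take $L=K$ in Corollary \ref{me:3}(b).

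\begin{EXAM}\label{me:4}
There is a nonatomic measure on an algebra in $\cI(2)$ which is not strongly countably determined.
\end{EXAM}

\begin{proof}
Let $Y=\w_1\cup\{\infty\}$ be the one-point compactification of the discrete space $\w_1$, and let $\fA=\Clop(Y\times 2^\w)$. This algebra is generated by the sets $\{\alpha\}\times 2^\w$, $\alpha<\w_1$, together with the sets $Y\times[s]$, where $[s]$ is the cylinder given by $s\in 2^{<\w}$. Two generators of the same kind are nested or disjoint, so $\fA\in\cI(2)$.

Let $\mu=\delta_\infty\times\lambda$, where $\lambda$ is the usual measure on $2^\w$. Clearly $\mu$ is nonatomic. If $\fC\sub\fA$ is countable, there is $\alpha<\w_1$ such that every $c\in\fC$ has the same section at $\alpha$ as at $\infty$. The set $a=(Y\sm\{\alpha\})\times 2^\w$ has measure $1$. But every $c\in\fC$ contained in $a$ has an empty section at $\infty$, and so has measure $0$.
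\end{proof}

\appendix

\section{Two properties of countably determined measures}

The following facts are standard; for part (a) see Mercourakis \cite{Me96}. We give the short proofs.

\begin{LEMM}\label{ap:1}
Let $\mu$ be a countably determined measure on a compact space $K$.
\begin{enumerate}[(a)]
\item Almost every sequence in $K$, with respect to $\mu^\w$, is uniformly distributed for $\mu$.
\item For every $\eps>0$ there are a compact set $L\sub K$ with $\mu(L)>1-\eps$ and a countable family of clopen subsets of $L$ which approximates every open subset of $L$ from inside in measure.
\end{enumerate}
\end{LEMM}

\begin{proof}
Let $\cF=\{F_j:j<\w\}$ be as in \eqref{eq:6}.

(a) By the strong law of large numbers, for almost every sequence $(y_k)_k$ the measures $\mu_N=\frac1N\sum_{k<N}\delta_{y_k}$ satisfy $\mu_N(F_j)\to\mu(F_j)$ for all $j$. Then $\liminf_N\mu_N(U)\ge\mu(U)$ for every open $U$, by \eqref{eq:6}. This implies that $\mu_N\to\mu$ in the weak$^*$ topology.

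(b) Choose closed sets $F_j'\sub K\sm F_j$ with $\mu(F_j\cup F_j')>1-\eps 2^{-j-1}$, and put $L=\bigcap_j(F_j\cup F_j')$. Then $\mu(L)>1-\eps$, and the sets $F_j\cap L$ are clopen in $L$. By \eqref{eq:6} they approximate from inside every set $U\cap L$ with $U$ open in $K$.
\end{proof}

\end{document}
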